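\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Pushing the loops of a rigid Lagrangian cobordism into its ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Barraud and Su\'arez: if a Lagrangian cobordism $(W;L,L')$ is weakly exact, or monotone with large minimal Maslov number, then both $\pi_1(L)$ and $\pi_1(L')$ surject onto $\pi_1(W)$. The proof uses a single space of solutions of Gromov's inhomogeneous Cauchy--Riemann equation on the disc, and needs neither Floer theory nor gluing. The same space gives their criterion for $W$ to be an h-cobordism.
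\end{abstract}
\maketitle

\section{Introduction}

In \cite{BS} Barraud and Su\'arez built a Floer theoretic model for the fundamental group of a Lagrangian, and deduced from it that every loop in a rigid Lagrangian cobordism can be deformed into either end. The purpose of this paper is to produce the deformation directly, by sliding the loop along the boundaries of a family of discs.

Let $(M,\omega)$ be a tame symplectic manifold: it has an almost complex structure $J$ for which $\omega(\cdot,J\cdot)$ is a complete Riemannian metric with bounded sectional curvature and positive injectivity radius. Let $L,L'\subset M$ be closed connected Lagrangian submanifolds. We equip $\tilde M=\C\times M$ with the form $\tilde\omega=dx\wedge dy\oplus\omega$, and regard $x$ and $y$ as functions on $\tilde M$.

\begin{definition}
A Lagrangian cobordism $(W;L,L')$ is a connected Lagrangian submanifold $W\subset\tilde M$ such that $W\cap\{0\le x\le1\}$ is compact and, for some $\epsilon>0$,
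\[
W\cap\{x<\epsilon\}=(-\infty,\epsilon)\times L,\qquad
W\cap\{x>1-\epsilon\}=(1-\epsilon,\infty)\times L',
\]
the intervals being taken in the real axis of $\C$.
\end{definition}

A disc $u$ in $\tilde M$ with boundary on $W$ has an area $\tilde\omega(u)$ and a Maslov index $\mu(u)$. The cobordism is \emph{weakly exact} if all areas vanish, and \emph{monotone} if $\tilde\omega(u)=\rho\mu(u)$ for a constant $\rho>0$. The least positive Maslov index is denoted by $N_W$.

The notion goes back to Arnold \cite{Ar}. Biran and Cornea \cite[Theorem 2.2.2]{BC} showed that the quantum homology of a monotone cobordism relative to an end vanishes. Su\'arez \cite{Su} used Floer homology with local coefficients to find conditions under which an exact cobordism is diffeomorphic to a product, and Bisgaard \cite{Bi} obtained homological restrictions on cobordisms of small shadow. For fundamental groups one has the following.

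\begin{theorem}\label{thm:onto}
Suppose that the Lagrangian cobordism $(W;L,L')$ is weakly exact, or monotone with $N_W>\dim W$. Then the homomorphisms $\pi_1(L)\to\pi_1(W)$ and $\pi_1(L')\to\pi_1(W)$ induced by the inclusions are surjective.
\end{theorem}

This is \cite[Theorem 1.2]{BS}, where the slightly stronger inequality $N_W>\dim W+1$ is assumed.

We prove it by means of discs $(v,w)$ in $\C\times M$, with boundary on $W$, for which $w$ and $v-R\Re z$ are holomorphic. Here $R$ is one fixed large number. Far out in the left end, such discs of zero area are just horizontal segments of length $2R$. An elementary estimate shows that the discs remain long everywhere: as long as the point $1$ of the disc has not reached the right end of $W$, the point $-1$ stays in the left end. So when we drag the point $1$ around a loop in $W$, the point $-1$ describes a homotopic loop in the left end.

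\begin{remark}
We know of two earlier proofs, both found in \cite{BS}. The first constructs the Floer fundamental groups of $L$ and $W$ and compares them with their Morse counterparts. The second, due to Chantraine \cite[Remark 2]{BS}, reads off surjectivity from the vanishing of $H_*(W,L;\Z[\pi_1(W)])$. That deduction is immediate, but the vanishing rests on the Floer complex of a cobordism with local coefficients, its invariance, and its comparison with the Morse or pearl complex. Both proofs therefore depend on the breaking and gluing of trajectories in several families of moduli spaces. The proof below involves one equation on a compact domain. It uses no Morse function, chain complex, gluing theorem or orientation, and no deformation of the auxiliary data.
\end{remark}

\begin{remark}
The tools are classical. The equation is the one with which Gromov \cite{Gr} excluded closed exact Lagrangians in $\C^n$; see also \cite{ALP}. In his setting it has no solutions of zero area when $R$ is large, whereas here the solutions persist and reach into the ends. The use of the open mapping theorem over cylindrical ends is due to Biran and Cornea \cite[Lemma 4.2.1]{BC}. Moving a marked point in order to push topology into the boundary is the method of Eliashberg, Floer and McDuff for symplectic fillings \cite{Mc}; for fundamental groups of fillings see \cite{BGZ} and \cite[Section 4]{GN}. What we add is Proposition \ref{prop:long}, which makes that method available for Lagrangian cobordisms.
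\end{remark}

As observed in \cite[Corollary 1.3]{BS}, the theorem has the following consequence.

\begin{corollary}\label{cor:iso}
If in addition $\pi_2(M,L)$ and $\pi_2(M,L')$ vanish, then both homomorphisms are bijective.
\end{corollary}

Once it is oriented, the same space of discs also gives \cite[Theorem 1.6]{BS}, which extended a result of \cite{Su} and was proved with quantum homology.

\begin{theorem}\label{thm:hcob}
Let $W$ be as in Theorem \ref{thm:onto}, and spin. If $\pi_1(L)\to\pi_1(W)$ and $\pi_1(L')\to\pi_1(W)$ are injective, then $W$ is an h-cobordism: both inclusions are homotopy equivalences.
\end{theorem}

Section \ref{sec:discs} sets up the equation and states the analytic results that we quote. Section \ref{sec:ends} describes how its solutions meet the ends of $W$. The three statements above are proved in Section \ref{sec:proofs}.

\section{Perturbed discs on a Lagrangian cobordism}\label{sec:discs}

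From now on $W$ is as in Theorem \ref{thm:onto}, and $n=\dim W$. Its ends are
\[
E=W\cap\{x\le0\}=(-\infty,0]\times L,\qquad E'=W\cap\{x\ge1\}=[1,\infty)\times L'.
\]

\subsection{The equation and a review of its analysis}
Choose $C\ge1$ with $|y|\le C$ on $W$, and put $R=50C$. Let $B\subset\{x>-1\}$ be a compact neighbourhood of $W\cap\{0\le x\le1\}$ in $\tilde M$, and let $O$ be its interior. Let $D$ be the closed unit disc, with coordinate $z=s+it$. The auxiliary data are:
\begin{itemize}
\item a smooth function $F:D\to\C$, real on $\partial D$, with $|F-Rs|<1$ and $|d(F-Rs)|<1$;
\item a smooth section $\nu$ of the pullback of $TM$ to $D\times\tilde M$, supported in $D\times B$, with $|\nu|<1$.
\end{itemize}
Were it not for transversality, we would take $F=Rs$ and $\nu=0$.

\begin{definition}
A solution is a smooth map $u=(v,w):(D,\partial D)\to(\C\times M,W)$ such that
\begin{equation}\label{eq:main}
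h:=v-F\ \text{ is holomorphic},\qquad \partial_sw+J(w)\partial_tw=\nu(z,u).
\end{equation}
We denote by $\M$ the space of solutions with $\tilde\omega(u)=0$ and $\mu(u)=0$, and define $\ev:\M\to W$ by $\ev(u)=u(1)$.
\end{definition}

Equation \eqref{eq:main} is the Cauchy--Riemann equation for $i\oplus J$ with inhomogeneous term $(\partial_sF+i\partial_tF,\nu)$. We use three standard facts about such equations.

\smallskip\noindent
(A) \emph{Fredholm theory} \cite[Section 2.3, Chapter 3 and Appendix C]{MS}. The linearization $D_u:W^{1,p}\to L^p$ at a solution, where $p>2$, is Fredholm of index $n+\mu(u)$. If it is onto, $u$ is called \emph{regular}, and the nearby solutions form a manifold with tangent space $\ker D_u$. A section which annihilates the image of $D_u$ and vanishes on a nonempty open set is zero. The standard operator $\bar\partial$ on maps $(D,\partial D)\to(\C^k,\R^k)$ is onto, and its kernel consists of the real constants.

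\smallskip\noindent
(B) \emph{Monotonicity} \cite[Section 4.3]{Si}. Since $M$ is tame, there are $r_0,a_0>0$ such that a nonconstant compact connected $J$-holomorphic curve through the centre of a ball of radius $r_0$, with boundary outside the ball, has area at least $a_0$ in that ball.

\smallskip\noindent
(C) \emph{Gromov compactness} (\cite{Gr}, \cite[Section 4.6]{MS}, applied to the graphs of solutions). A sequence of solutions $u_k$, with images in a fixed compact set and with $\int_D|du_k|^2$ bounded, has a subsequence which either converges smoothly, or converges to a solution $u_\infty$ together with at least one nonconstant holomorphic sphere or disc. In the second case $\tilde\omega(u_\infty)<\lim\tilde\omega(u_k)$.

\subsection{Regularity and energy}

\begin{lemma}\label{lem:trivial}
Let $u$ be a solution with $\tilde\omega(u)\le0$ whose image misses $O$. Then $h$ and $w$ are constant, $u$ is regular, and evaluation at $1$ maps $\ker D_u$ isomorphically onto $T_{u(1)}W$.
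\end{lemma}

\begin{proof}
The circle $u(\partial D)$ lies in one end, so $v$ and $h$ are real on $\partial D$. Hence $h$ is constant and $v$ has zero area. Then $w$ is $J$-holomorphic with nonpositive area, so it is constant too. As $\nu$ and its derivatives vanish outside $D\times O$, the operator $D_u$ is the standard $\bar\partial$ on $(\C^n,\R^n)$.
\end{proof}

\begin{lemma}\label{lem:regular}
For generic $(F,\nu)$, every solution with $\tilde\omega(u)\le0$ is regular.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trivial} we may work in the open set of maps whose image meets $O$. As usual, we perturb $(Rs,0)$ within a separable Banach space of smooth perturbations which is dense among all of them \cite{Fl}. By the Sard--Smale theorem it suffices to show that the linearization of \eqref{eq:main} with respect to $(u,F,\nu)$ is onto. Its image is closed, since $D_u$ is Fredholm. Let $\eta=(\eta_\C,\eta_M)$ annihilate this image. The variations $\dot F$ are real on $\partial D$ and otherwise arbitrary, so by (A) the functions $\bar\partial\dot F$ are dense in $L^p(D,\C)$. Thus $\eta_\C=0$. Since $\nu$ may depend on $z$, its variations approximate every section of $w^*TM$ supported in the nonempty open set $u^{-1}(O)$. Thus $\eta_M=0$ on that set, and $\eta=0$ by (A).
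\end{proof}

We fix such a pair $(F,\nu)$. Then $\M$ is a smooth $n$-manifold without boundary, and $\ev$ is smooth.

\begin{lemma}\label{lem:energy}
Every $u\in\M$ satisfies $\int_D|h'|^2+\frac12\int_D|dw|^2\le5CR$.
\end{lemma}

\begin{proof}
On $\partial D$ we have $\Im h=\Im v$ and $\Re h=\Re v-F$. Stokes' theorem gives
\[
\int_D|h'|^2=-\int_{\partial D}\Im h\;d\Re h=\int_Dv^*(dx\wedge dy)+\int_{\partial D}\Im v\;dF.
\]
Taking the squared norm of the equation for $w$ gives $\frac12\int_D|dw|^2=\int_Dw^*\omega+\frac12\int_D|\nu|^2$. When we add these identities the two areas cancel, and what remains is at most $C(4R+2\pi)+\pi/2\le5CR$.
\end{proof}

\section{Discs and cylindrical ends}\label{sec:ends}

The ends of $W$ lie over the real axis and $F$ is real on $\partial D$. So every solution satisfies
\begin{equation}\label{eq:boundary}
\zeta\in\partial D,\quad h(\zeta)\notin\R\qquad\Longrightarrow\qquad 0<\Re h(\zeta)+F(\zeta)<1.
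\end{equation}
We combine this with the following form of the open mapping theorem.

\begin{lemma}\label{lem:open}
Suppose that $h$ is not constant. Let $K\subset D$ be compact, and let $z$ be an interior point of $K\subset\C$. Then there is $\zeta\in\partial K$ with $\Re h(\zeta)=\Re h(z)$ and $h(\zeta)\notin\R$.
\end{lemma}

\begin{proof}
Let $\zeta$ maximize $|\Im h|$ on the compact set $K\cap\{\Re h=\Re h(z)\}$. As $h$ is open, no interior point of $K$ is a maximum. Hence $\zeta\in\partial K$ and $|\Im h(\zeta)|>|\Im h(z)|\ge0$.
\end{proof}

Taking $K=D$ and using \eqref{eq:boundary}, we find that for every solution
\begin{equation}\label{eq:box}
h\ \text{ is constant},\qquad\text{or}\qquad|\Re h|\le R+2\ \text{ on }D.
\end{equation}

\subsection{Every disc reaches an end}

\begin{proposition}\label{prop:long}
For every $u\in\M$, we have $u(-1)\in E$ or $u(1)\in E'$.
\end{proposition}

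\begin{proof}
On the two arcs $\partial D\cap\{|t|\le\frac12\}$ the function $F$ has the sign of $s$, and
\begin{equation}\label{eq:arcs}
|F|\ge\tfrac{\sqrt3}{2}R-1\ge\tfrac12R+1.
\end{equation}
Suppose that the statement fails, so that $\Re v(-1)>0$ and $\Re v(1)<1$. Then $\Re h(-1)>R/2$ and $\Re h(1)<-R/2$. Thus $\Re h$ takes every value $c\in(-R/2,R/2)$ on the diameter $(-1,1)$.

For $0<\tau\le\frac12$, apply Lemma \ref{lem:open} to the band $K_\tau=D\cap\{|t|\le\tau\}$. Each such $c$ equals $\Re h(\zeta)$ for some $\zeta\in\partial K_\tau$ with $h(\zeta)\notin\R$. By \eqref{eq:boundary} and \eqref{eq:arcs}, the point $\zeta$ is not on $\partial D$. So it lies on one of the two chords $t=\pm\tau$. The values of $\Re h$ on these chords therefore cover an interval of length $R$, whence
\[
\int_{D\cap\{|t|=\tau\}}|h'|\,ds\ge R.
\]
Integrate over $\tau\in(0,\frac12)$. The band $K_{1/2}$ has area less than $2$, so the Cauchy--Schwarz inequality and Lemma \ref{lem:energy} give
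\[
\frac R2\le\int_{K_{1/2}}|h'|\le\sqrt{10\,CR}.
\]
This says that $R\le40C$, contrary to the choice of $R$.
\end{proof}

\subsection{The evaluation map}

\begin{proposition}\label{prop:ev}
The map $\ev:\M\to W$ is proper. Every $q\in W\cap\{x\le-4\}$ is a regular value with exactly one preimage $u_q$, and $u_q(\partial D)\subset E$.
\end{proposition}

\begin{proof}
Take a sequence $u_k=(v_k,w_k)\in\M$ with $u_k(1)$ in a compact set. The maximum principle gives $|\Im h_k|\le C$, and \eqref{eq:box} bounds $\Re h_k$. So the $v_k$ are uniformly bounded. The $w_k$ have bounded energy by Lemma \ref{lem:energy}. Their boundaries lie in the projection of $B$ to $M$, and they are $J$-holomorphic outside this compact set, so by (B) they stay within a bounded distance of it. Hence (C) applies.

Bubbling would produce a solution $u_\infty$ of negative area. If $W$ is weakly exact there is no such disc. If $W$ is monotone, then $u_\infty$ has index
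\[
n+\mu(u_\infty)\le n-N_W<0,
\]
which is impossible because $u_\infty$ is regular by Lemma \ref{lem:regular}. So a subsequence converges in $\M$, and $\ev$ is proper.

Now let $q=(a,m)$ with $a\le-4$ and $m\in L$. The disc
\[
u_q=(F-F(1)+a,\ m)
\]
lies in $\{x\le-2\}$, has boundary in $E$, and belongs to $\ev^{-1}(q)$. Conversely, let $u\in\ev^{-1}(q)$. Then $h(1)=a-F(1)<-R-2$, so $h$ is constant by \eqref{eq:box}, and $v=F-F(1)+a$. In particular $u$ misses $O$. Lemma \ref{lem:trivial} shows that $u=u_q$ and that the differential of $\ev$ is invertible there.
\end{proof}

\section{Topology of a cobordism with two ends}\label{sec:proofs}

The half-turn of $\C$ about $\frac12$ is symplectic and exchanges the two ends. It is therefore enough to prove each statement for $L$, or equivalently for $E$, which deformation retracts onto $L$.

\subsection{Proof of Theorem \ref{thm:onto}}
Fix a base point $q\in E$ with $x(q)=-5$. Since the right end is a cylinder, every class in $\pi_1(W,q)$ is represented by a smooth loop $\gamma:[0,1]\to W\setminus E'$. All points near $q$ are regular values of $\ev$, so a small perturbation with fixed endpoints makes $\gamma$ transverse to $\ev$. By Proposition \ref{prop:ev},
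\[
\{(r,u)\in[0,1]\times\M\ :\ u(1)=\gamma(r)\}
\]
is a compact $1$-manifold with exactly two boundary points, $(0,u_q)$ and $(1,u_q)$. These are joined by an arc $(r_\lambda,u_\lambda)$, $0\le\lambda\le1$. Consider the square
\[
[0,1]\times[0,\pi]\to W,\qquad(\lambda,\theta)\mapsto u_\lambda(e^{i\theta}).
\]
Its side $\theta=0$ is the loop $\lambda\mapsto\gamma(r_\lambda)$, which represents $[\gamma]$ because $r_0=0$ and $r_1=1$. This side avoids $E'$, so the side $\theta=\pi$ lies in $E$ by Proposition \ref{prop:long}. The other two sides lie in $u_q(\partial D)\subset E$. Hence $\gamma$ is homotopic, with fixed base point, to a loop in $E$. \qed

\subsection{Proof of Corollary \ref{cor:iso}}
We repeat the argument of \cite{BS}. When $\pi_2(M,L)=0$, the map $\pi_1(L)\to\pi_1(M)$ is injective. It factors through $\pi_1(W)$ by way of the projection $W\to M$, so $\pi_1(L)\to\pi_1(W)$ is injective as well. \qed

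\subsection{Proof of Theorem \ref{thm:hcob}}
Here we quote one further result. The determinant line bundle of a loop of real Cauchy--Riemann operators on the disc is trivial if $w_1$ and $w_2$ of the boundary condition vanish \cite[Theorem 1.1]{Ge}. As $W$ is spin, $\M$ is therefore orientable.

Choose a regular value $c\in(1-\epsilon,1)$ of $x\circ\ev$, and put
\[
V=W\cap\{-4\le x\le c\},\qquad P=\ev^{-1}(V).
\]
These are compact orientable $n$-manifolds; fix orientations. Write $\partial_-$ and $\partial_+$ for the parts of their boundaries over $x=-4$ and $x=c$. By Proposition \ref{prop:ev}, $\ev$ restricts to a diffeomorphism $\partial_-P\to\partial_-V$. Since $V$ is connected, it follows that $\ev_*[P]=\pm[V]$.

Let $\Lambda$ be the local system $\Z[\pi_1(W)]$. By Poincar\'e--Lefschetz duality, every element of $H_*(V,\partial_-V;\Lambda)$ has the form
\[
\alpha\cap[V]=\pm\,\ev_*(\ev^*\alpha\cap[P]),\qquad\alpha\in H^*(V,\partial_+V;\Lambda).
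\]
So the map
\[
\ev_*:H_*(P,\partial_-P;\ev^*\Lambda)\to H_*(V,\partial_-V;\Lambda)\cong H_*(W,E;\Lambda)
\]
is onto. It is also zero. Indeed, by Propositions \ref{prop:long} and \ref{prop:ev}, the maps $u\mapsto u(e^{i\theta})$, $0\le\theta\le\pi$, form a homotopy of maps of pairs $(P,\partial_-P)\to(W,E)$ from $\ev$ to a map with image in $E$.

Thus $H_*(\tilde W,\tilde E;\Z)=H_*(W,E;\Lambda)=0$, where $\tilde E$ is the preimage of $E$ in the universal cover $\tilde W$ of $W$. By Theorem \ref{thm:onto} and the hypothesis, $\pi_1(E)\to\pi_1(W)$ is bijective, so $\tilde E$ is connected and simply connected. The theorems of Hurewicz and Whitehead now show that $E\hookrightarrow W$ is a homotopy equivalence. \qed

\end{document}
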